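\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{{\rm K}}
\newcommand{\HH}{{\rm H}}
\newcommand{\St}{{\rm St}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\st}[1]{{}^*{#1}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Nonstandard integers and the area of Steinberg relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bounded generation of $\SL_n(\Z)$ by elementary matrices has
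no counterpart for relations: no fixed number of Steinberg relations suffices
to prove all identities of length $24$ in the Steinberg group. The obstruction
lies in $\K_2$ of an ultrapower of $\Z$. We compute this group, and we
determine the higher $\K$-groups of ultrapowers of number rings modulo those of
the rings themselves. The same failure occurs over every infinite commutative
Noetherian ring. Over $\F_q$, the number of relations needed for identities of
length $L$ has exact order $L\log q$.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip

\noindent\ \ \ \ \ \ Introduction\\
\S 1. \ Products, ultraproducts and $\K$-theory with finite coefficients\\
\S 2. \ Adeles and the $\K$-groups of nonstandard integers\\
\S 3. \ Diagrams, equations and symbols\\
\S 4. \ The proof of Theorem 2; infinite rings\\
\S 5. \ The proof of Theorem 3; finite fields\\
\phantom{a}\ \ \ \ References

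\section*{Introduction}

In this paper we ask how many Steinberg relations are needed to prove a short
identity between elementary matrices, and we compute the $\K$-groups that govern
the answer. By a theorem of Carter and Keller \cite{CK}, every element of
$\SL_n(\Z)$, $n\geq 3$, is a product of a bounded number of elementary matrices,
however large its entries are. This has been extended to other Chevalley groups
and to many Steinberg groups over rings of arithmetic type; see \cite{KLPV}. The
next question is whether a similar bound holds for relations. We will see that
it does not, and that the failure is invisible to $\K$-theory with finite
coefficients.

We first make the question precise. Let $R$ be a commutative ring and let
$3\leq n\leq\infty$. The Steinberg group $\St_n(R)$ has generators $x_{ij}(a)$,
for $a\in R$ and distinct indices $i,j\leq n$, and relators
\begin{align*}
&x_{ij}(a)\,x_{ij}(b)\,x_{ij}(a+b)^{-1},\tag{S1}\\
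&[x_{ij}(a),x_{jk}(b)]\,x_{ik}(ab)^{-1}\qquad (i\neq k),\tag{S2}\\
&[x_{ij}(a),x_{kl}(b)]\qquad (j\neq k,\ i\neq l).\tag{S3}
\end{align*}
Each generator has length $1$, whatever $a$ is. The \emph{area} of a word $w$ is
the least $N$ such that $w$ equals, in the free group, a product of $N$
conjugates of relators and their inverses. It is finite exactly when $w$ is
trivial in $\St_n(R)$. The Dehn function of the presentation is
\[
\delta_{n,R}(L)=\sup\,\{\Area(w)\ |\ w\text{ has length}\leq L
\text{ and is trivial in }\St_n(R)\}.
\]
When $R$ is infinite there are infinitely many words of each length, and the
question is whether $\delta_{n,R}(L)$ is finite.

There is an equivalent question in $\K$-theory. Write $\st M$ for the ultrapower
of a ring or group $M$ along a fixed non-principal ultrafilter on $\N$. We have
comparison maps
\[
\kappa:\K_m(\st R)\to \st{\K_m(R)}.
\]
The theorem of Carter and Keller gives $\K_1(\st\Z)=\{\pm1\}$. One degree
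higher, $\delta_{\infty,R}$ takes finite values if and only if $\kappa$ is
injective for $m=2$ (Corollary \ref{cor:kappa}). Thus, for $R=\Z$, we are asking
whether $\K_2(\st\Z)=\Z/2$.

Our first result answers this.

\begin{mainthm}\label{thmK}
Let $\OO$ be the ring of $\Sigma$-integers of a number field, where $\Sigma$ is
a finite set of places. For every $m\geq2$ there is an exact sequence
\[
0\to \K_m(\OO)\to \K_m(\st\OO)\to Q_m\to 0
\]
in which $Q_m$ is a $\Q$-vector space of dimension $2^{\aleph_0}$. The sequence
splits when $m$ is even. In particular,
\[
\K_2(\st\Z)\simeq \Z/2\,\oplus\,\Q^{(2^{\aleph_0})}.
\]
\end{mainthm}

The next two results are about areas. In the first, $R$ need not be of
arithmetic type.

\begin{mainthm}\label{thmR}
Let $R$ be a commutative Noetherian ring and let $3\leq n\leq\infty$. The
following are equivalent:
\begin{enumerate}
\item[i)] $R$ is finite;
\item[ii)] $\delta_{n,R}(L)$ is finite for all $L$;
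\item[iii)] $\delta_{n,R}(24)$ is finite;
\item[iv)] $\kappa:\K_2(\st R)\to\st{\K_2(R)}$ is injective.
\end{enumerate}
For $R=\Z$, the words $w_k$ of \S\ref{ss:fib}, whose entries are Fibonacci
numbers up to sign, have length $24$ and are trivial in $\St_n(\Z)$. They
satisfy $\Area(w_k)\geq c\log k$ for all large $k$, with $c>0$ an absolute
constant.
\end{mainthm}

\begin{mainthm}\label{thmF}
Let $3\leq n<\infty$. There are constants $c,C>0$, depending only on $n$, such
that
\[
c\,L\log q\ \leq\ \delta_{n,\F_q}(L)\ \leq\ C\,L\log q
\]
for all prime powers $q$ and all $L\geq18$.
\end{mainthm}

Recall that $\St_n(\F_q)=\SL_n(\F_q)$. Hence Theorem \ref{thmF} determines,
uniformly in $q$, the Dehn function of Steinberg's presentation of
$\SL_n(\F_q)$.

Let us now indicate how these results are proved. For Theorem \ref{thmK} we
describe $\K(\st\OO)$ by means of the ultrapower of the ring of finite adeles.
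With finite coefficients, this reduces us to ultraproducts of global fields, of
local fields and of their valuation rings. For these, class field theory gives
bounds on the number of symbols, and so $\kappa$ is bijective. It follows that
$Q_m$ is uniquely divisible. To see that $Q_m$ is large we take norms of symbols
formed from nonstandard powers of a unit in a number field, and we detect them
with the ``order of magnitude'' valuation of $\st\C$.

For Theorems \ref{thmR} and \ref{thmF} we regard a van Kampen diagram as a
system of polynomial equations in its edge labels. Every solution, in any field,
is again a proof of an identity. However, a sum of $m$ symbols can vanish in
$\K_2$ of a field only if its $2m$ entries have transcendence degree at most
$m$. So one diagram proves only the identities that lie on a subvariety of at
most half the dimension. The quantitative lower bounds follow by estimating the
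number of diagrams and the complexity of these subvarieties.

The closest earlier work is that of Magid \cite{Ma}. He studied $\kappa$ for
several functors and showed that for $\K_2$ it can have a kernel on an
ultraproduct of finite fields. In our language, this says that
$\delta_{\infty,\F_q}(L)$ is unbounded in $q$ for some $L$; Theorem \ref{thmF}
gives the exact rate for each finite $n$. To our knowledge, neither
$\K_2(\st\Z)$ nor the finiteness of $\delta_{n,\Z}$ had been determined,
although we have not seen either stated as a conjecture. Notice that the only
units of $\st\Z$ are $\pm1$, so that its Steinberg symbols give nothing new.

Several of the ideas we use have precedents. Nonstandard models were applied to
bounded generation by Carter, Keller and Paige (see \cite{Mo}). Van der Kallen
\cite{vdK} used the number of symbols needed in $\K_2(\C)$ to show that
$\SL_3(\C[X])$ is not boundedly generated by elementary matrices, and our Lemma
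\ref{lem:isotropic} is in the same spirit. (His problem about $\SL_3(\Z[X])$ is
not settled here.) Rings of sequences are used to estimate Dehn functions by
Cornulier and Tessera \cite{CT}, and Beke \cite{Be} relates uniform filling
inequalities over finite fields to the homology of algebraic groups. We learned
the principle of Lemma \ref{lem:product} from \cite{BM}. Obtaining lower bounds
from B\'ezout's inequality is a standard method in algebraic complexity theory.
Finally, Kaufman and Oppenheim \cite{KO} deduce coboundary expansion from bounds
independent of $q$ on the Dehn functions of certain unipotent groups over
$\F_q$. Theorem \ref{thmF} shows that there is no such bound for Steinberg's
presentation of $\SL_n(\F_q)$.

The paper is arranged as follows. In \S1 we study $\kappa$ with finite
coefficients for fields and valuation rings. In \S2 we pass to the adeles and
prove Theorem \ref{thmK}. In \S3 we translate diagrams into equations. Theorems
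\ref{thmR} and \ref{thmF} are proved in \S4 and \S5. The last three sections use
nothing from the first two except the definitions (\ref{eq:kappa}) and
(\ref{eq:wedge}).

\bigskip

\noindent{\sc Notations:}
\begin{itemize}
\item All rings are commutative. We fix a non-principal ultrafilter $\U$ on $\N$
and set $\st M=M^\N/\U$.
\item The letter $\ell$ denotes a prime, and $\K_m(R;\ell)$ stands for
$\K_m(R;\Z/\ell)$. We write $\K$-groups additively and use $\K^M_m$ for Milnor
$\K$-theory.
\item We set $[g,h]=ghg^{-1}h^{-1}$. Our references for Steinberg groups and for
higher $\K$-theory are \cite{Mi} and \cite{We}.
\end{itemize}

\section{Products, ultraproducts and $\K$-theory with finite coefficients}

\subsection{The comparison map}

Let $E$ be a functor from rings to abelian groups that commutes with filtered
colimits and with finite products. (It is enough that $E$ is defined on the
rings that occur below.) Let $(R_i)_{i\in I}$ be a family of rings and let $\V$
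be an ultrafilter on $I$. For $J\subset I$ set $R_J=\prod_{i\in J}R_i$. The
ultraproduct is $R_\V=\varinjlim_{J\in\V}R_J$, and so we obtain
\begin{equation}\label{eq:kappa}
\kappa: E(R_\V)=\varinjlim_{J\in\V}E(R_J)\to
\varinjlim_{J\in\V}\ \prod_{i\in J}E(R_i).
\end{equation}
The target is the ultraproduct of the groups $E(R_i)$. The map $\kappa$ is
natural in $E$ and in the family. If all the $R_i$ are equal to $R$, the
composite of $E(R)\to E(R_\V)$ with $\kappa$ is the diagonal map. This is always
injective, and it is bijective when $E(R)$ is finite.

\begin{lemma}\label{lem:product}
If $\kappa$ is bijective for every ultrafilter on $I$, then so is
$E(R_I)\to\prod_{i\in I}E(R_i)$.
\end{lemma}

\begin{proof}
Let $x$ be in the kernel. The collection of sets $J$ such that $x$ vanishes in
$E(R_J)$ is closed under passing to subsets. It is closed under finite unions
because $E$ commutes with finite products. By hypothesis it meets every
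ultrafilter, so it contains $I$. For surjectivity, take $y\in\prod_IE(R_i)$ and
apply the same argument to the sets $J$ such that $(y_i)_{i\in J}$ comes from
$E(R_J)$.
\end{proof}

\subsection{Some results from $\K$-theory}

We will use the following three theorems.

\subsubsection{}\label{sss:MV} (Excision; \cite[V.7]{We}, \cite[\S7]{TT}.) Let
$R\to R'$ be a ring homomorphism. Let $S\subset R$ be a multiplicative set whose
elements are non-zero divisors in both rings, and suppose that
$R/sR\simeq R'/sR'$ for all $s\in S$. Then the non-connective $\K$-theory
spectra of $R$, $R'$, $S^{-1}R$, $S^{-1}R'$ form a homotopy cartesian square.
This gives a Mayer--Vietoris sequence for the groups $\K_m(-;\ell)$, $m\geq1$.

\subsubsection{}\label{sss:rig} (Rigidity; \cite{Ga}.) If $R$ is a henselian
local ring with residue field $k$ and $\ell\in R^\times$, then
$\K_m(R;\ell)\simeq\K_m(k;\ell)$.

\subsubsection{}\label{sss:mot} (The motivic filtration; \cite{FS}, \cite{Le},
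\cite{Vo}.) There is a tower
$\K={\rm Fil}^0\leftarrow{\rm Fil}^1\leftarrow\cdots$ of functors from smooth
$\Q$-algebras to spectra with
\[
\pi_m({\rm Fil}^b/{\rm Fil}^{b+1})=\HH^{2b-m}(-,\Z(b)).
\]
We extend it to filtered colimits of smooth $\Q$-algebras by continuity. For a
field $L$ of characteristic zero, $\pi_m{\rm Fil}^b(L)=0$ when $m<b$. The group
$\HH^a(L,\Z/\ell(b))$ is zero for $a>b$, and for $a\leq b$ the natural map to
the \'etale cohomology group $\HH^a(L,\mu_\ell^{\otimes b})$ is bijective.

Observe that any product $\prod_IL_i$ of fields of characteristic zero is a
filtered colimit of smooth $\Q$-algebras. Indeed, let $B$ be a finitely
generated $\Q$-algebra mapping to it. Stratify $\Spec(B)$ by finitely many
smooth affine locally closed subschemes $\Spec(B_s)$, and partition $I$
according to the stratum in which $\Spec(L_i)$ lands. The map then factors
through the smooth algebra $\prod_sB_s$.

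\subsection{Fields}

We call a family of fields $(L_i)$ \emph{admissible} if either all the $L_i$ are
equal to one number field, or each $L_i$ is a finite extension of some $\Q_p$,
where $p$ may depend on $i$.

\begin{lemma}\label{lem:galois}
For an admissible family and any ultrafilter, $\kappa$ is bijective for the
\'etale cohomology functors $E=\HH^a(-,\mu_\ell^{\otimes b})$.
\end{lemma}

\begin{proof}
For a $\Q$-algebra $R$, the group $E(R)$ consists of the invariants of
${\rm Gal}(\Q(\mu_\ell)/\Q)$ in $E(R\otimes\Q(\mu_\ell))$. The ring
$L_i\otimes\Q(\mu_\ell)$ is a product of at most $\ell-1$ copies of
$L_i(\mu_\ell)$, and their number is constant on a member of $\V$. We may
therefore assume that $\mu_\ell\subset L_i$ for all $i$, and that $b=a$. Put
$L=L_\V$. By the norm residue theorem \cite{Vo}, $E(L)$ is generated by symbols
$(x_1)\cup\cdots\cup(x_a)$, and on these $\kappa$ is computed componentwise. The
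cases $a=0$ and $a=1$ are now clear.

Let $a=2$. By class field theory, each element of order $\ell$ in the Brauer
group of $L_i$ is a single symbol. Hence $\kappa$ is surjective. An element of
$E(L)$ is the class of a tensor product of symbol algebras, and this is the
ultraproduct of the corresponding algebras over the $L_i$. If these split for
all $i$ in a member of $\V$, so does their ultraproduct. Hence $\kappa$ is
injective.

Let $a\geq3$, and suppose first that the $L_i$ are local fields or that $\ell$
is odd. Then $E(L_i)=0$. The reduced norm of every symbol algebra of degree
$\ell$ over $L_i$ is surjective (by the Hasse--Schilling theorem in the global
case), so the same holds over $L$. If $z$ is a reduced norm from the algebra
$(x,y)$, then $(x)\cup(y)\cup(z)=0$ by the projection formula. Thus $E(L)=0$.

Finally, suppose that $a\geq 3$, that $\ell=2$ and that each $L_i$ is the number
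field $L_0$. There are only finitely many $a$-fold Pfister forms over $L_0$ up
to isometry, since they are determined by their signatures. Hence every $a$-fold
Pfister form over $L$ is isometric to one with entries in $L_0$. Isometric
Pfister forms have the same symbol \cite{EL}, so $E(L_0)\to E(L)$ is surjective.
Since $E(L_0)$ is finite, the composite of this map with $\kappa$ is bijective,
and the result follows.
\end{proof}

\begin{proposition}\label{prop:fields}
For an admissible family and any ultrafilter, $\kappa$ is bijective for
$E=\K_m(-;\ell)$.
\end{proposition}

\begin{proof}
By \ref{sss:mot} and Lemma \ref{lem:galois}, $\kappa$ is bijective for the mod
$\ell$ homotopy groups of each ${\rm Fil}^b/{\rm Fil}^{b+1}$. Ultraproducts
preserve exactness. By the five lemma, $\kappa$ is therefore bijective for the
mod $\ell$ homotopy groups of $\K/{\rm Fil}^b$. When $b>m$, the $m$-th of these
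groups agrees with $\K_m(-;\ell)$ on fields, and in particular on $L_\V$ and on
the $L_i$.
\end{proof}

\subsection{Valuation rings}

Let $F$ be a number field. For a finite place $v$ we write $F_v$ for the
completion, $\OO_v$ for its valuation ring and $k_v$ for the residue field.

\begin{proposition}\label{prop:val}
Let $(v_i)_{i\in I}$ be a family of finite places of $F$ and let $m\geq1$. For
the family $(\OO_{v_i})$ and any ultrafilter $\V$, the map $\kappa$ is bijective
for $E=\K_m(-;\ell)$.
\end{proposition}

\begin{proof}
The ultraproduct $V$ of the $\OO_{v_i}$ is a henselian valuation ring. Its
fraction field $L$ is the ultraproduct of the $F_{v_i}$, and its residue field
$k$ is that of the $k_{v_i}$.

{\it Case 1: $k$ has positive characteristic.} Only finitely many places lie
over a given prime, so we may assume that $v_i=v$ for all $i$. Let $\pi$ be a
uniformizer of $\OO_v$. Since $\OO_v$ is compact, taking limits along $\V$ gives
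a retraction $V\to\OO_v$, with kernel $\mathfrak q=\bigcap_j\pi^jV$. The ring
$V[1/\pi]=V_{\mathfrak q}$ is henselian, being a localization of a henselian
valuation ring. It contains $F_v$ and has residue field $F_v$. By \ref{sss:rig},
the map $F_v\to V[1/\pi]$ induces an isomorphism on $\K_*(-;\ell)$. Also
$\OO_v/\pi^j\simeq V/\pi^j$ for all $j$. Hence \ref{sss:MV} gives
$\K_m(\OO_v;\ell)\simeq\K_m(V;\ell)$. This group is finite, by the localization
sequence, \ref{sss:mot} and the finiteness of the Galois cohomology of $F_v$. So
$\kappa$ is bijective.

{\it Case 2: $k$ has characteristic zero.} By Hensel's lemma we can lift $k$ to
a subfield of $V$, which is algebraically closed in $L$. By \ref{sss:rig},
$\K_m(k;\ell)\simeq\K_m(V;\ell)$. Write $m=2b-a$ with $a\in\{0,1\}$. On fields
of characteristic zero, \ref{sss:mot} gives a natural edge map
\[
\K_m(-;\ell)\to\HH^a(-,\mu_\ell^{\otimes b}).
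\]
It is bijective for $k$, because an ultraproduct of finite fields has absolute
Galois group $\widehat\Z$ \cite{Ax}. The map
$\HH^a(k,\mu_\ell^{\otimes b})\to\HH^a(L,\mu_\ell^{\otimes b})$ is injective,
since $a\leq1$ and the Galois group of $L$ maps onto that of $k$. It follows
that $\K_m(V;\ell)\to\K_m(L;\ell)$ is injective. By Proposition
\ref{prop:fields} and naturality, $\kappa$ is injective for the family
$(\OO_{v_i})$.

The source of $\kappa$ has order $\ell$ if $[k(\mu_\ell):k]$ divides $b$, and is
trivial otherwise. By \ref{sss:rig} and Quillen's computation of the $\K$-groups
of finite fields, the same rule gives the order of $\K_m(\OO_{v_i};\ell)$ for
$v_i\nmid\ell$, with $k_{v_i}$ in place of $k$. On a member of $\V$ we have
$v_i\nmid\ell$ and $[k_{v_i}(\mu_\ell):k_{v_i}]=[k(\mu_\ell):k]$. So the source
and the target of $\kappa$ have the same finite order.
\end{proof}

\section{Adeles and the $\K$-groups of nonstandard integers}

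In this section we prove Theorem \ref{thmK}. Let $F$ be the fraction field of
$\OO$. By \S1.1, the map $\K_m(\OO)\to\K_m(\st\OO)$ is injective for all $m$. We
let $Q_m$ be its cokernel.

\subsection{Finite coefficients}

For a finite set $T$ of finite places outside $\Sigma$, put
\[
\A_T=\prod_{v\in T}F_v\times\prod_{v\notin T\cup\Sigma}\OO_v ,
\]
where $v$ runs over finite places. Set $\widehat\OO=\A_\emptyset$ and
$\A=\varinjlim_T\A_T$.

\begin{lemma}\label{lem:adeles}
Let $m\geq1$ and $E=\K_m(-;\ell)$. Then $\kappa:E(\st R)\to\st{E(R)}$ is
bijective for $R=F$, $\widehat\OO$ and $\A$.
\end{lemma}

\begin{proof}
The case $R=F$ is part of Proposition \ref{prop:fields}. Consider a family of
rings each of which is of the form $F_v$ or $\OO_v$. Any ultrafilter on the
index set has a member on which only one of the two kinds occurs. By
Propositions \ref{prop:fields} and \ref{prop:val} and Lemma \ref{lem:product},
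$E$ commutes with the product of such a family. Therefore
\[
E\Big(\prod_{j\in J}\A_{T_j}\Big)=\prod_{j\in J}E(\A_{T_j})
\]
for every $J\subset\N$ and every choice of finite sets $T_j$. Taking all the
$T_j$ empty gives $E(\widehat\OO^J)=E(\widehat\OO)^J$. Products of sets
distribute over filtered colimits, so taking the colimit over all choices of
$(T_j)$ gives $E(\A^J)=E(\A)^J$. We now pass to the colimit over $J\in\U$.
\end{proof}

\begin{proposition}\label{prop:div}
For $m\geq1$ we have $\K_m(\OO;\ell)\simeq\K_m(\st\OO;\ell)$. For $m\geq2$, the
group $Q_m$ is a $\Q$-vector space.
\end{proposition}

\begin{proof}
The hypotheses of \ref{sss:MV} hold for $\OO\to\widehat\OO$ and
$S=\OO\smallsetminus\{0\}$. Hence they also hold for
$\st\OO\to\st{\widehat\OO}$ and $S=\st\OO\smallsetminus\{0\}$, and in this case
the localizations are $\st F$ and $\st\A$. Excision applies equally to the
products over $J\in\U$, and it is natural. So $\kappa$ maps the Mayer--Vietoris
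sequence of the second square to the ultrapower of the sequence of the first. By
Lemma \ref{lem:adeles} and the five lemma,
$\K_m(\st\OO;\ell)\simeq\st{\K_m(\OO;\ell)}$ for $m\geq1$. The groups
$\K_m(\OO;\ell)$ are finite by Quillen's finite generation theorem, and the
first claim follows.

Let $X$ be the cofiber of $\K(\OO)\to\K(\st\OO)$, so that $\pi_mX=Q_m$. We have
just seen that $\pi_m(X/\ell)=0$ for $m\geq2$. The exact sequences
\[
0\to Q_m/\ell\to\pi_m(X/\ell)\to Q_{m-1}[\ell]\to0
\]
show that every prime $\ell$ acts bijectively on $Q_m$ for $m\geq2$.
\end{proof}

\subsection{Valuations and symbols}

Let $\nu:L^\times\to\Gamma$ be a valuation, of any rank, on a field $L$. For
$x\neq0,1$, one of $\nu(x)$, $\nu(1-x)$ and $\nu(x)-\nu(1-x)$ is zero. We
therefore have a homomorphism
\begin{equation}\label{eq:wedge}
\K^M_m(L)\to\textstyle\bigwedge^m(\Gamma\otimes\Q),\qquad
\{x_1,\ldots,x_m\}\mapsto\nu(x_1)\wedge\cdots\wedge\nu(x_m).
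\end{equation}
For infinite fields, Suslin \cite{Su} has constructed a natural map
$\K_m(L)\to\K_m^M(L)$ whose composite with the product map
$\K^M_m(L)\to\K_m(L)$ is multiplication by $\pm(m-1)!$. So there is a
homomorphism
\[
\rho_\nu:\K_m(L)\to\textstyle\bigwedge^m(\Gamma\otimes\Q)
\]
which is given by (\ref{eq:wedge}) on symbols. It vanishes on the image of
$\K_m(L_0)$ for any infinite subfield $L_0$ on which $\nu$ is trivial.

\begin{proposition}\label{prop:rank}
For $m\geq2$, the dimension of $Q_m$ is $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
The ring $\st\OO$ has cardinality $2^{\aleph_0}$, so its $\K$-groups have at
most this cardinality.

For the lower bound, fix an embedding $\OO\subset\C$ and take $L=\st\C$. Let
$\Gamma$ be the quotient of $\st\R$ by the convex subgroup of classes of bounded
sequences; this is a $\Q$-vector space. Then $\nu(z)=-\log|z|$ is a valuation of
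$L$ with values in $\Gamma$, and it is trivial on $\C$. Thus $\rho_\nu$ induces
a homomorphism $Q_m\to\bigwedge^m\Gamma$.

Let $\theta>1$ be the real root of $X^3-X-1$. It is a unit, and its two other
conjugates have absolute value $\theta^{-1/2}$. For $k=(k_j)_j\in\st\Z$, the
sequence $\theta^k=(\theta^{k_j})_j$ is a unit of
$\st{(\Z[\theta])}=\Z[\theta]\otimes\st\Z$, a ring which is free of rank $3$
over $\st\Z$. Given $k^{(1)},\ldots,k^{(m)}\in\st\Z$, let $\xi\in\K_m(\st\Z)$ be
the transfer of the symbol $\{\theta^{k^{(1)}},\ldots,\theta^{k^{(m)}}\}$.
Transfer commutes with base change, so the image of $\xi$ in $\K_m(L)$ is the
sum of the three conjugates of this symbol. Write
$\gamma(k)=-k\log\theta\in\Gamma$. We obtain
\[
\rho_\nu(\xi)=\big(1+2(-\tfrac12)^m\big)\cdot
\gamma(k^{(1)})\wedge\cdots\wedge\gamma(k^{(m)}),
\]
and the numerical factor is non-zero for $m\geq2$.

For a real number $t>0$ put $k(t)=(\lfloor j^t\rfloor)_j$. A non-trivial
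rational linear combination of these sequences tends to infinity in absolute
value. So the elements $\gamma(k(t))$ are linearly independent in $\Gamma$, and
the image of $Q_m$ in $\bigwedge^m\Gamma$ has dimension at least $2^{\aleph_0}$.
\end{proof}

\subsubsection{} Propositions \ref{prop:div} and \ref{prop:rank} give the exact
sequence of Theorem \ref{thmK}. For even $m\geq2$ the group $\K_m(\OO)$ is
finite, by the theorems of Quillen and Borel. Since ${\rm Ext}(\Q,A)=0$ for a
finite abelian group $A$, the sequence splits. Finally, $\K_2(\Z)=\Z/2$. This
proves Theorem \ref{thmK}. \qed

\section{Diagrams, equations and symbols}

\subsection{The equations of a diagram}

A \emph{shape} $\sigma$ of length $L$ is a sequence of triples
$(i_s,j_s,\epsilon_s)$, $1\leq s\leq L$, with $i_s\neq j_s$ and
$\epsilon_s=\pm1$. For $a\in R^L$ we let $\sigma(a)$ be the word
$\prod_sx_{i_sj_s}(a_s)^{\epsilon_s}$, and we call the $a_s$ its \emph{entries}.

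\begin{proposition}\label{prop:systems}
Let $3\leq n<\infty$. There is a constant $C_1=C_1(n)$ with the following
property. For each shape $\sigma$ of length $L\geq1$ and each $N\geq0$, there is
a list of at most $C_1^{N+L}$ systems of equations such that:
\begin{enumerate}
\item[a)] The unknowns of each system are $a_1,\ldots,a_L$ and at most $5N+L$
further unknowns $y$. There are at most $3N+L$ equations, each of one of the
forms
\[
a_s=y,\qquad y=0,\qquad y=y',\qquad y=y'+y'',\qquad y=y'y'' ,
\]
and at most $N$ of them are of the last form.
\item[b)] For every ring $R$ and every $a\in R^L$, we have
$\Area(\sigma(a))\leq N$ if and only if $a$ extends to a solution in $R$ of one
of the systems.
\end{enumerate}
\end{proposition}

\begin{proof}
Let us allow the words $x_{ij}(0)$ as a fourth type of relator. This does not
change areas, since $x_{ij}(0)$ is (S1) with $a=b=0$. In the free group, every
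relator is cyclically reduced, or trivial, or conjugate to some $x_{ij}(0)$.

By van Kampen's lemma \cite[V.1]{LS}, a word of area at most $N$ is the boundary
label of a diagram with at most $N$ faces. This is a connected plane graph whose
edges are oriented and labelled by generators, in such a way that a relator is
read around each bounded face. (If the word is not reduced, we attach trees to a
diagram for its reduction.) Conversely, the boundary label of any such diagram
is a product of conjugates of the face labels and their inverses, with one
factor for each face. Every edge lies on a bounded face or on the boundary, so
there are at most $5N+L$ edges.

Now erase the ring elements from the labels. What remains is a rooted planar
map, together with an orientation and a pair $(i,j)$ for each edge, and a type
of relator, a starting corner and a direction for each bounded face. There are
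at most $12^e$ rooted planar maps with $e$ edges \cite{Tu}. Each can be
decorated in at most $(2n^2)^e\,40^N$ ways. So there are at most $C_1^{N+L}$
decorated maps. We keep those in which the indices and signs around each face
agree with its type, and those around the boundary agree with $\sigma$.

To such a map we attach one unknown $y$ for each edge. The condition that a face
is labelled by a relator of its type consists of at most three equations, of
which at most one is quadratic. The condition that the boundary label is
$\sigma(a)$ consists of $L$ equations $a_s=y$. These systems satisfy (a) and
(b).
\end{proof}

\subsubsection{}\label{sss:infty} Suppose that $w$ involves only indices
$\leq n$ and has area at most $N$ in $\St_\infty(R)$. The $N$ relators involve
at most $4N$ indices. We can delete from the conjugating words all letters that
involve any further index greater than $n$, and then renumber. Thus $w$ has area
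at most $N$ already in $\St_{n+4N}(R)$.

\begin{corollary}\label{cor:kappa}
The map $\kappa:\K_2(\st R)\to\st{\K_2(R)}$ is injective if and only if
$\delta_{\infty,R}(L)$ is finite for all $L$.
\end{corollary}

\begin{proof}
A word $w$ over $\st R$ is given by a sequence $(w_j)$ of words over $R$ of one
shape. It represents an element of the kernel of $\kappa$ exactly when $w_j$ is
trivial in $\St_\infty(R)$ for all $j$ in a member of $\U$. By Proposition
\ref{prop:systems}, \ref{sss:infty} and \L o\'s's theorem, $\Area(w)\leq N$
exactly when $\Area(w_j)\leq N$ on a member of $\U$. So $\kappa$ is injective if
$\delta_{\infty,R}$ is finite.

Suppose instead that $\delta_{\infty,R}(L)=\infty$. Choose trivial words $w_j$
of length at most $L$ and area at least $j$. After renumbering, they involve
only indices $\leq2L$, so they have one shape on a member of $\U$. They then
define a non-zero element of the kernel.
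\end{proof}

\subsection{Vanishing sums of symbols}

\begin{lemma}\label{lem:isotropic}
Let $k\subset K$ be fields and let $u_1,v_1,\ldots,u_m,v_m\in K^\times$. If
$\sum_s\{u_s,v_s\}$ has finite order in $\K_2(K)$, then
$k(u_1,v_1,\ldots,u_m,v_m)$ has transcendence degree at most $m$ over $k$.
\end{lemma}

\begin{proof}
Choose a transcendence basis $t_1,\ldots,t_d$ from among the $u_s$ and $v_s$.
The field $k(t_1,\ldots,t_d)$ has a valuation with values in the
lexicographically ordered group $\Z^d$ which sends the $t_i$ to the standard
basis. Extend it to a valuation $\nu$ of $K$, and let $W$ be the $\Q$-span of
the $\nu(u_s)$ and $\nu(v_s)$. Then $\dim W\geq d$. By Matsumoto's theorem and
(\ref{eq:wedge}), we have $\sum_s\nu(u_s)\wedge\nu(v_s)=0$ in $\bigwedge^2W$.
This says that the injective map
\[
{\rm Hom}(W,\Q)\to\Q^{2m},\qquad f\mapsto\big(f(\nu(u_s)),f(\nu(v_s))\big)_s
\]
has isotropic image for the standard symplectic form. Hence $\dim W\leq m$.
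\end{proof}

\section{The proof of Theorem \ref{thmR}; infinite rings}

\subsection{A family of short identities}

The identities we use express that a matrix commutes with its powers. We need to
write them with a number of letters that does not depend on the power.

Let $B=(b_{ij})\in\SL_2(R)$ and write $B^{-1}=(b'_{ij})$. For a word $u$ in the
letters $x_{i3}(a)$, $x_{3i}(a)$ with $i\in\{1,2\}$, let ${}^Bu$ be the word
obtained by the substitution
\[
x_{i3}(a)\mapsto x_{13}(b_{1i}a)\,x_{23}(b_{2i}a),\qquad
x_{3i}(a)\mapsto x_{31}(ab'_{i1})\,x_{32}(ab'_{i2}).
\]
If $\beta$ is a word in the letters $x_{12}(c)$, $x_{21}(c)$ with image $B$,
then
\begin{equation}\label{eq:conj}
\beta u\beta^{-1}={}^Bu\qquad\text{in }\St_n(R).
\end{equation}
Indeed, $(a_1,a_2)\mapsto x_{13}(a_1)x_{23}(a_2)$ and
$(a_1,a_2)\mapsto x_{31}(a_1)x_{32}(a_2)$ are homomorphisms from $R^2$. By (S2)
and (S3), conjugation by $x_{12}(c)$ or $x_{21}(c)$ acts on them as the
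corresponding matrix acts on columns, and as its inverse acts on rows.

For $t\in R$ we set
\[
A_t=\begin{pmatrix}1+t&t\\1&1\end{pmatrix},\qquad
\alpha_t=[x_{13}(t),x_{32}(1)]\,[x_{23}(1),x_{31}(1)],
\]
\[
w(t,B)={}^B\alpha_t\cdot\alpha_t^{-1}.
\]
In $\St_n(R)$ we have $\alpha_t=x_{12}(t)x_{21}(1)$, which is a lift of $A_t$.
The words $w(t,B)$ all have the same shape, of length $16+8=24$.

\begin{lemma}\label{lem:words}
a) For every ring $R$, every $t\in R$ and every $k\geq1$, the word $w(t,A_t^k)$
is trivial in $\St_n(R)$.

b) Let $K$ be a field. Suppose that $A_t$ and $B\in\SL_2(K)$ are simultaneously
conjugate to ${\rm diag}(\lambda,\lambda^{-1})$ and ${\rm diag}(\mu,\mu^{-1})$.
Then $w(t,B)$ represents $2\{\mu,\lambda\}$ in $\K_2(K)$.
\end{lemma}

\begin{proof}
Part (a) is (\ref{eq:conj}) with $\beta=(x_{12}(t)x_{21}(1))^k$. In (b), the
matrix $B$ is a product of elementary $2\times2$ matrices. By (\ref{eq:conj}),
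$w(t,B)$ is then the commutator of lifts of $B$ and $A_t$, that is, Milnor's
element $B\star A_t$. This is unchanged by simultaneous conjugation, and for the
two diagonal matrices it equals $\{\mu,\lambda\}+\{\mu^{-1},\lambda^{-1}\}$; see
\cite[\S8]{Mi}.
\end{proof}

\subsection{Noetherian rings}

If $R$ is finite, there are only finitely many words of length at most $L$, up
to renumbering the indices. So (i) implies (ii), and (ii) clearly implies (iii).
By Corollary \ref{cor:kappa}, (iv) is the same as (ii) for $n=\infty$. It
remains to show that (iii) implies (i).

Suppose that $R$ is infinite and that $\delta_{n,R}(24)=N<\infty$. Then all the
words $w(t,A_t^k)$ have area at most $N$; by \ref{sss:infty} this holds with $n$
finite. There is a prime ideal $\mathfrak p$ such that $D=R/\mathfrak p$ is
infinite. (Otherwise $R$ would be Artinian with finite residue fields, hence
finite.) Let $\Omega$ be an algebraic closure of the fraction field of $D$.

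Let $U$ be the open subset of the $(\lambda,\mu)$-plane over $\Omega$ on which
$\lambda\neq0,\pm1$ and $\mu\neq0$. On $U$ define
\begin{equation}\label{eq:B}
t=\lambda+\lambda^{-1}-2,\qquad
P=\frac{A_t-\lambda^{-1}}{\lambda-\lambda^{-1}},\qquad
B=\mu P+\mu^{-1}(1-P).
\end{equation}
The eigenvalues of $A_t$ are $\lambda^{\pm1}$, and $P$ is the projection onto
the $\lambda$-eigenspace. When $\mu=\lambda^k$ we have $B=A_t^k$.

Consider the set $Z\subset U(\Omega)$ of points at which $w(t,B)$ has area at
most $N$ over $\Omega$. Ring homomorphisms do not increase area. So $Z$ contains
$(\lambda,\lambda^k)$ for all $k\geq1$ and for all of the infinitely many
$\lambda\neq\pm1$ with $\lambda+\lambda^{-1}\in D$. If a polynomial $f$ vanishes
at these points, then $f(X,X^k)=0$ for every $k$, and taking $k$ large gives
$f=0$. Hence $Z$ is Zariski dense.

By Proposition \ref{prop:systems}, $Z$ is the union of the images in $U$ of the
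solution sets of finitely many systems. So some irreducible component of one of
these solution sets dominates $U$. Let $K$ be its function field. The generic
point is a solution in $K$, and therefore $w(t,B)$ is trivial in $\St_n(K)$. By
Lemma \ref{lem:words} (b), we get $2\{\mu,\lambda\}=0$ in $\K_2(K)$. But
$\lambda$ and $\mu$ are algebraically independent over $\Omega$, which
contradicts Lemma \ref{lem:isotropic}.

\subsection{The integers}\label{ss:fib}

We now take $R=\Z$ and $t=1$, and we set
\[
w_k=w(1,A_1^k),\qquad
A_1^k=\begin{pmatrix}f_{2k+1}&f_{2k}\\ f_{2k}&f_{2k-1}\end{pmatrix},
\]
where the $f_j$ are the Fibonacci numbers. We will use the following estimate;
see \cite{BR} and the references given there.

\subsubsection{}\label{sss:ball} There is an absolute constant $C_2$ with the
following property. Suppose that $Q\in\Z[X_1,\ldots,X_M]$ has degree at most $4$
and coefficients of absolute value at most $2^\tau$, where $\tau\geq1$. Then
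every connected component of the zero set of $Q$ in $\R^M$ contains a point of
norm at most $\exp(\tau C_2^M)$.

\subsubsection{} Let $N=\Area(w_k)$. By \ref{sss:infty} we may assume that $n$
is finite; the constants below do not depend on $n$. The entries of $w_k$ extend
to an integer solution of one of the systems of Proposition \ref{prop:systems}.
Add to this system four unknowns, the entries of a matrix $B$. Add also the
equations $BA_1=A_1B$ and $\det B=1$, and the linear equations which say that
$a_1,\ldots,a_{24}$ are the entries of $w(1,B)$. This defines an algebraic set
$Y$ in affine space of dimension $M\leq5N+52$. It has an integer point with
$b_{21}=f_{2k}$.

We claim that $b_{21}$ takes only finitely many values on $Y(\C)$. If not, it is
non-constant on some irreducible component, with function field $K$. Put
$\lambda=(3+\sqrt5)/2$. Over $K$ the matrix $B$ has the form (\ref{eq:B}) with
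$\mu\notin\C$, and $2\{\mu,\lambda\}=0$ in $\K_2(K)$ as before. Choose a
discrete valuation $v$ of $K$ which is trivial on $\C$ and has $v(\mu)\neq0$.
The tame symbol at $v$ gives $\lambda^{2v(\mu)}=1$, which is false. This proves
the claim.

It follows that $b_{21}$ is constant on each connected component of $Y(\R)$. The
set $Y(\R)$ is the zero set of the sum of the squares of our equations. This
polynomial has degree at most $4$ and integer coefficients of size $O(N+1)$. By
\ref{sss:ball},
\[
2^{k-1}\leq f_{2k}\leq\exp(C_3^{N+1})
\]
for an absolute constant $C_3$. Hence $N\geq c\log k$ for large $k$, and Theorem
\ref{thmR} is proved. \qed

\section{The proof of Theorem \ref{thmF}; finite fields}

In this section $n$ is finite, and all constants depend only on $n$.

\subsection{Symbols as words}

For units $u$, $v$ of a ring, put
\[
\omega(u)=x_{12}(u)\,x_{21}(-u^{-1})\,x_{12}(u),\qquad
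h(u)=\omega(u)\,\omega(-1),
\]
\[
c(u,v)=h(uv)\,h(u)^{-1}h(v)^{-1}.
\]
The word $c(u,v)$ has length $18$ and represents the symbol $\{u,v\}$. We recall
the following from \cite[\S9]{Mi}. In $\St_n$ of any ring, $c(u,v)$ is central
and bimultiplicative. We have $c(u,-u)=1$, and $c(u,1-u)=1$ when $1-u$ is a
unit. For a field $K$, the $c(u,v)$ generate the kernel of
$\St_n(K)\to\SL_n(K)$, and this kernel is trivial when $K$ is finite.

\subsection{The lower bound}

Let $N=\delta_{n,\F_q}(L)$ and $m=\lfloor L/18\rfloor$, so that $m\geq L/36$.

\subsubsection{} We first note that $N\geq m$. In the Cayley graph of the
presentation, the word $x_{12}(0)^L$ runs $L$ times along one edge. The signed
number of times that a closed path runs along this edge is additive and is
unchanged by free reduction. For a conjugate of a relator it is at most $5$ in
absolute value. Hence $N\geq L/5\geq m$.

\subsubsection{} For $(u,v)\in(\F_q^\times)^{2m}$ consider the word
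\[
W(u,v)=c(u_1,v_1)\cdots c(u_m,v_m).
\]
It has length $18m\leq L$ and is trivial in $\St_n(\F_q)$, so its area is at
most $N$.

Take one of the systems that Proposition \ref{prop:systems} attaches to $N$ and
to the shape of $W$. Add unknowns $u_s,v_s,u'_s,v'_s$ and the equations
$u_su'_s=v_sv'_s=1$. Add also the equations which express the entries of
$W(u,v)$ in terms of these unknowns; $3m$ of them are quadratic and the rest are
linear. Let $Y$ be the set of solutions over $\overline\F_q$, and let $Z$ be the
closure of its projection to the $(u,v)$-space.

By the degree of an algebraic set we mean the sum of the degrees of its
irreducible components. B\'ezout's inequality gives $\deg Y\leq2^{N+5m}$, and
linear projections do not increase the degree \cite{He}. Thus
$\deg Z\leq2^{N+5m}$. If $K$ is the function field of a component of $Y$, then
$\sum_s\{u_s,v_s\}=0$ in $\K_2(K)$ by Proposition \ref{prop:systems} (b). So
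Lemma \ref{lem:isotropic} gives $\dim Z\leq m$. An affine algebraic set over
$\F_q$ of degree $\Delta$ and dimension $d$ has at most $\Delta q^d$ rational
points \cite[\S2]{CM}. Hence $|Z(\F_q)|\leq2^{N+5m}q^m$.

As the system varies, the sets $Z(\F_q)$ cover $(\F_q^\times)^{2m}$. Therefore
\[
(q-1)^{2m}\leq C_1^{N+18m}\,2^{N+5m}\,q^m .
\]
Since $(q-1)^2\geq q^2/4$ and $m\leq N$, this gives $q^m\leq C_4^N$. So
$N\geq c\,L\log q$.

\subsection{The upper bound}

\begin{lemma}\label{lem:symbol}
For $u,v\in\F_q^\times$ we have $\Area(c(u,v))\leq C_5\log q$.
\end{lemma}

\begin{proof}
Consider the following identities:
\begin{align}
c(x^2g^e,y)\,c(g,z)&=c(x,y^2)\,c(g,zy^e)&&(e=0,1),\label{eq:a}\\
c(x,y^4x^e)\,c(z,-1)&=c(x^2,y^2)\,c(zx^e,-1)&&(e=0,1,2,3),\label{eq:b}
\end{align}
together with
\[
c(x^2z,-1)=c(z,-1),\qquad c(1,x)=c(x,1)=1,\qquad c(x,1-x)=1 .
\]
They hold in $\St_n$ of the ring of Laurent polynomials over $\Z$ in
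$g,x,y,z$, with $1-x$ inverted for the last one. (For (\ref{eq:b}) we use
$c(x,x)=c(x,-1)$.) Each has finite area over that ring, and this bounds the area
of all its specializations. It is therefore enough to reduce $c(u,v)$ to the
empty word with $O(\log q)$ applications of these identities.

Let $g$ generate $\F_q^\times$ and write $u=g^i$, $v=g^j$ with $0\leq i,j<q$. We
start from $c(g^i,v)\,c(g,1)$. Each use of (\ref{eq:a}) removes one binary digit
from the exponent in the first slot. After $O(\log q)$ steps we reach
$c(g,v^i)=c(g,g^{ij})$.

Next we start from $c(g,g^{ij})\,c(1,-1)$. If $J=4J'+e$, then (\ref{eq:b}) with
$y=x^{J'}$ replaces
\[
c(x,x^J)\,c(z,-1)\qquad\text{by}\qquad c(x^2,(x^2)^{J'})\,c(zx^e,-1).
\]
After $O(\log q)$ steps we reach a word $c(z,-1)$. At every step except the
first, $x$ is a square. So $z$ is $g^\epsilon$ times a square, where
$\epsilon\in\{0,1\}$ is the parity of $ij$. We have thus transformed $c(u,v)$
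into $c(g^\epsilon,-1)$ in $O(\log q)$ steps.

If $\epsilon=0$ or $q$ is even, we are done. Let $q$ be odd. The involution
$x\mapsto1-x$ acts on $\F_q\smallsetminus\{0,1\}$, a set which contains more
non-squares than squares. So there is an $x$ such that $x$ and $1-x$ are both
non-squares. The procedure above transforms $c(x,1-x)$ into $c(g,-1)$. Running
it backwards reduces $c(g,-1)$ to the empty word in $O(\log q)$ steps.
\end{proof}

\begin{lemma}\label{lem:short}
For each $L_0$ there is an integer $N_0=N_0(n,L_0)$ with the following property.
If $K$ is a field and $w$ is a word over $K$ of length at most $L_0$ which is
trivial in $\SL_n(K)$, then $\Area(w\pi^{-1})\leq N_0$ for some product $\pi$ of
at most $N_0$ words $c(u,v)$.
\end{lemma}

\begin{proof}
Suppose not, and for each $j$ choose a counterexample $(K_j,w_j)$ for $N_0=j$.
The $w_j$ have one shape on a member of $\U$. They define a word $w$ over the
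ultraproduct $K$ of the $K_j$, and $w$ is trivial in $\SL_n(K)$. Since $K$ is a
field, $w\pi^{-1}$ has finite area for some finite product $\pi$ of words
$c(u,v)$. By Proposition \ref{prop:systems} and \L o\'s's theorem, the same
bounds hold for $w_j$ for infinitely many $j$. This is a contradiction.
\end{proof}

\subsubsection{} By Gaussian elimination there is a $d=d(n)$ such that every
element of $\SL_n(\F_q)$ is a product of at most $d$ elementary matrices. Let
$w=s_1\cdots s_{L'}$ be a trivial word of length $L'\leq L$. For each $j$ choose
a word $g_j$ of length at most $d$ with the same image in $\SL_n(\F_q)$ as
$s_1\cdots s_j$, taking $g_0$ and $g_{L'}$ empty. In the free group,
\[
w=\prod_{j=1}^{L'}\big(g_{j-1}\,s_j\,g_j^{-1}\big).
\]
Each factor has length at most $2d+1$ and is trivial in $\SL_n(\F_q)$. By Lemmas
\ref{lem:short} and \ref{lem:symbol}, its area is at most $N_0+N_0C_5\log q$,
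where $N_0=N_0(n,2d+1)$. Hence $\Area(w)\leq C\,L\log q$, and Theorem \ref{thmF}
is proved. \qed

\end{document}
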